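\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Sharp regularity for the inverse fractional conductivity problem with a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how regular a conductivity must be for one arbitrary exterior measurement of the fractional conductivity equation to identify it. In every dimension $n$ and for every $s\in(0,1)$, uniqueness holds for $C^\alpha$ conductivities when $\alpha>\max\{0,2s-1\}$. It fails in $C^{2s-1}$ when $s>1/2$. For bounded measurable conductivities it holds when $n=1$ and $s\le 1/2$, and it fails when $n+2s\ge3$. The uniqueness proof rests on a Carleman estimate and a bound for nodal sets. The last counterexample comes from a self-similar resistor network.
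\end{abstract}

\begin{keyword}
Fractional conductivity equation \sep Calder\'on problem \sep single measurement \sep nodal sets
\MSC[2020] 35R11, 35R30, 35B60
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper studies the recovery of a rough fractional conductivity from one measurement. In the classical Calder\'on problem one looks for the coefficient of $\nabla\cdot(\gamma\nabla u)=0$ using all boundary voltages and currents. For the non-local model of Covi \cite{Co}, one voltage can be enough.

Let $\Omega\subset\R^n$ be bounded and open, $\Omega_e=\R^n\setminus\overline\Omega$ and $s\in(0,1)$. A \emph{conductivity} is a measurable function $\gamma$ on $\R^n$ bounded above and below by positive constants. The direct problem is
$$(\nabla\cdot)^s(\Theta\cdot\nabla^su)=0\ \text{ in }\Omega,\qquad u=f\ \text{ in }\Omega_e,$$
where $\Theta(x,x')=\gamma(x)^{1/2}\gamma(x')^{1/2}\,\mathrm{Id}$. Its Dirichlet-to-Neumann (DN) map is denoted by $\Lambda^s_\gamma$. We ask whether $\gamma_1=\gamma_2$ follows from
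\begin{equation}\label{data}
\gamma_1=\gamma_2\ \text{ in }\R^n\setminus\Omega,\qquad \Lambda^s_{\gamma_1}[f]|_W=\Lambda^s_{\gamma_2}[f]|_W .
\end{equation}
Here $f\in H^s(\R^n)\setminus\tilde H^s(\Omega)$ is one \emph{arbitrary} exterior value, and $W\subset\Omega_e$ is any nonempty open set on which $f$ vanishes.

Theorem 1.2 of \cite{Co} gives a positive answer when $\gamma_j^{1/2}-1$ lies in the closure of $C_c^\infty(\Omega)$ in $W^{2s+\epsilon,p}$ with $p>n/\epsilon$. This is more than $2s$ derivatives in the H\"older scale. The proof reduces the problem to the fractional Schr\"odinger equation and applies \cite{GRSU}. Later results on single measurements and strong unique continuation, such as \cite{HL} and the theorem of Prasad \cite{Pr} for $L^{n/2s}$ potentials, still concern potentials which are functions. For a conductivity this again means $2s$ derivatives.

With the whole DN map on one open set, the regularity was lowered to $H^{s,n/s}$ by Railo and Zimmermann \cite{RZ1}, and to $L^\infty$ by Uhlmann and Zimmermann \cite{UZ}. Those proofs choose their exterior values, and observe the current where the voltage is applied.

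The main result is the following.

\paragraph{\bf Theorem 1.1} \emph{Let $n\ge1$, $s\in(0,1)$ and $\max\{0,2s-1\}<\alpha<1$. If two conductivities $\gamma_1,\gamma_2\in C^\alpha(\R^n)$ satisfy \eqref{data}, then $\gamma_1=\gamma_2$.}
\medskip

Thus a full derivative is saved when $s>1/2$, and any H\"older exponent will do when $s\le1/2$. In some situations continuity can be dropped.

\paragraph{\bf Theorem 1.2} \emph{Two conductivities satisfying \eqref{data} agree almost everywhere in each of the following cases:}
\begin{enumerate}
\item[(a)] \emph{they agree in some nonempty open subset of $\Omega$;}
\item[(b)] \emph{$s<1/2$, $\Omega$ is Lipschitz, and $\gamma_1$ is locally H\"older continuous in $\Omega\setminus\Sigma$, where $\Sigma$ is compact and has Hausdorff dimension at most $n-1$;}
\item[(c)] \emph{$n=1$, $s\le1/2$, and $\Omega$ is a finite union of intervals.}
\end{enumerate}

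The third theorem shows that the range of $\alpha$ in Theorem 1.1 is optimal.

\paragraph{\bf Theorem 1.3} \emph{Let $\Omega$ and $W_1\subset\Omega_e$ be nonempty open sets, with $\Omega$ bounded. In each of the following cases there are a nonzero $f\in C_c^\infty(W_1)$ and two different conductivities, equal to $1$ outside $\Omega$, which satisfy \eqref{data} with $W=\Omega_e\setminus\supp f$:}
\begin{enumerate}
\item[(a)] \emph{$s>1/2$ and $\Omega$ is smooth. Here one can take $\gamma_1=1$ and $\gamma_2\in C^{2s-1}(\R^n)$.}
\item[(b)] \emph{$n+2s\ge3$. In particular, this covers every $s$ when $n\ge3$.}
\end{enumerate}

\paragraph{Remark} These results settle the problem in the H\"older scale. For bounded measurable conductivities they leave one case open, namely $n=2$ with $s<1/2$. Reconstruction is not discussed. The first condition in \eqref{data} cannot be omitted, by the examples of \cite{RZ2}. The proof of \cite[Theorem 1.2]{Co} starts by taking the source and observation sets disjoint, which gives our condition $f|_W=0$. The remark at the end of Section 3 shows that this condition cannot be omitted either.
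\medskip

The idea is that a measurement sees $\gamma$ everywhere except on the nodal set $Z$ of the solution. We show that $\gamma_2^{1/2}/\gamma_1^{1/2}$ solves the equation away from $Z$, so uniqueness becomes a question of removable singularities, in the spirit of Carleson \cite{Car}. The main step is to prove that $Z$ has dimension at most $n-1$ for every H\"older conductivity. The Schr\"odinger potential is then only a distribution, and the unique continuation theorems of \cite{FF,Ru,Pr} do not apply. Our Carleman weight is convexified as in \cite{KT} and increases away from the boundary as in \cite{LR}. It has a corner which is smoothed at a scale depending on the large parameter.

Section 2 collects the preliminaries. Section 3 proves Theorems 1.1 and 1.2. Section 4 treats the limit case $\alpha=2s-1$, and Section 5 builds the network behind Theorem 1.3(b).

\section{Preliminaries}

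\paragraph{\bf Sobolev spaces} All functions are real valued, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The closure of $C_c^\infty(\Omega)$ in $H^s=H^s(\R^n)$ is $\tilde H^s(\Omega)$. Lipschitz functions vanishing at $0$ act on both spaces by composition. Moreover, $H^s\cap L^\infty$ is an algebra in which $\tilde H^s(\Omega)\cap L^\infty$ is an ideal.

\paragraph{\bf Non-local operators} Write $a=\gamma^{1/2}$ and $k(x)=|x|^{-n-2s}$, and let
$$B_\gamma[u,\phi]=\frac{\mathcal C_{n,s}}2\iint (u(x)-u(x'))(\phi(x)-\phi(x'))\,k(x-x')a(x)a(x')\,dx\,dx',$$
normalized so that $B_1$ is the form of $(-\Delta)^s$. The solution $u_f$ is the unique element of $f+\tilde H^s(\Omega)$ with $B_\gamma[u_f,\phi]=0$ for all $\phi\in\tilde H^s(\Omega)$. It is bounded if $f$ is. The DN map is $\langle\Lambda_\gamma^s[f],\phi\rangle=B_\gamma[u_f,\phi]$.

We use the unique continuation theorem of \cite[Theorem 1.2]{GSU} in the following form.

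\smallskip\noindent
(UC) \emph{If $w\in L^2(\R^n)$, and both $w$ and $k*w$ vanish in a nonempty open set, then $w=0$.}

\paragraph{\bf Extensions} Let $X=(x,y)\in\R^{n+1}$, $\beta=1-2s$ and $d\mu=|y|^\beta dX$. We identify $\R^n$ with $\{y=0\}$ and put $\cO=\{y\ne0\}\cup\Omega$. Define
$$\cP w(x,y)=P_y*w(x),\qquad P_y(x)=c_{n,s}|y|^{2s}(|x|^2+y^2)^{-n/2-s},\qquad \textstyle\int P_y=1 .$$
For $y\neq0$ the function $\cP w$ is real analytic and solves $\dv(|y|^\beta\nabla\cP w)=0$. It tends to $w$ at Lebesgue points. If $w$ is smooth and bounded with all its derivatives, then $-y^\beta\partial_y\cP w\to d_s(-\Delta)^sw$ uniformly as $y\to0^+$, with $d_s>0$ \cite{CS}.

Let $A$ be bounded above and below by positive constants. By \cite{FKS}, the weak solutions $V\in H^1_{loc}(\mu)$ of
\begin{equation}\label{ext}
\dv(|y|^\beta A^2\nabla V)=0
\end{equation}
satisfy Caccioppoli's inequality, interior H\"older estimates and the strong maximum principle.

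On $S^n$ let $z=\theta_{n+1}$, and let $\Delta_S$ be the Laplacian associated with the measure $|z|^\beta d\theta$. If $q$ is a homogeneous polynomial of degree $l$, even in $y$, then on the sphere
$$\Delta_Sq=(\Delta+\beta y^{-1}\partial_y)q-l(l+n-2s)q .$$
So the symmetric operator $\Delta_S$ is triangular on even polynomials, and the even functions on $S^n$ have an orthonormal basis of polynomial eigenfunctions. By separation of variables, an even solution of \eqref{ext} with $A=1$, in a ball centered at $0$, is a series of homogeneous polynomial solutions which are orthogonal on each concentric sphere.

\section{Main results}

\paragraph{\bf Reduction to a local equation} The first step replaces the Liouville reduction, and needs no regularity.

\paragraph{\bf Theorem 3.1} \emph{Let $\gamma$ be a conductivity, $u\in H^s$, $A=\cP a$ and $V=\cP(au)/A$. Then $V\in H^1_{loc}(\mu)$ and}
$$\int A^2\nabla V\cdot\nabla\Phi\,d\mu=2d_sB_\gamma[u,\Phi(\cdot,0)]\qquad\text{\emph{for all }}\Phi\in C_c^\infty(\R^{n+1}).$$

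\paragraph{Proof} For every constant $c$ we have $V-c=\cP(a(u-c))/A$. Also $|\nabla_XP_y|\le CP_y/|y|$. Taking $c=u(x)$ and using the Cauchy--Schwarz inequality,
$$|V-u(x)|^2+y^2|\nabla V|^2\le C\int P_y(h)\langle h/y\rangle^{-s}|u(x+h)-u(x)|^2\,dh .$$
Since $\int|y|^{\beta-2}P_y(h)\langle h/y\rangle^{-s}dy=Ck(h)$ and $V$ is even, we get $V\in H^1_{loc}(\mu)$ and $\|\nabla V\|_{L^2(\mu)}\le C\|u\|_{H^s}$. The constant depends on $a$ only through its upper and lower bounds.

Suppose that $a$ has bounded derivatives of all orders and that $u\in C_c^\infty$. The field $|y|^\beta A^2\nabla V=|y|^\beta(A\nabla(AV)-AV\nabla A)$ is divergence free for $y\ne0$. Integration by parts in each half-space gives
$$d_s\int\Phi(\cdot,0)\big(a(-\Delta)^s(au)-au(-\Delta)^sa\big)\,dx=d_sB_\gamma[u,\Phi(\cdot,0)].$$
In general, mollify $a$ and approximate $u$ in $H^s$. The corresponding fields $A^2\nabla V$ converge pointwise for $y\ne0$ and are bounded in $L^2(\mu)$. Hence they converge weakly, and the identity passes to the limit. \qed
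\medskip

For $u=u_f$, the function $V$ therefore solves \eqref{ext} in $\cO$. It is continuous there, and $V|_\Omega$ is a continuous representative of $u$. We write $Z=\{x\in\Omega:u(x)=0\}$.

When there are two conductivities, $a_j,u_j,A_j,V_j$ are the objects attached to $\gamma_j$, and $Z$ is the nodal set of $u_1$. If $a_1=a_2$ and $u_1=u_2$ in an open set $U$, the definition of $B_\gamma$ gives, for $\phi\in C_c^\infty(U)$,
\begin{equation}\label{diff}
B_{\gamma_1}[u_1,\phi]-B_{\gamma_2}[u_2,\phi]=\mathcal C_{n,s}\int_U\phi\,a_1\big(u_1\,k*(a_1-a_2)-k*(a_1u_1-a_2u_2)\big).
\end{equation}
Part (ii) of the next lemma is the equality of weighted solutions from \cite{RZ1,UZ}.

\paragraph{\bf Lemma 3.2} \emph{Let $f\in H^s\setminus\tilde H^s(\Omega)$.}
\begin{enumerate}
\item[(i)] \emph{$u_f$ does not vanish identically in any nonempty open subset of $\Omega$.}
\item[(ii)] \emph{If \eqref{data} holds, then $a_1u_1=a_2u_2$ in $\R^n$.}
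\item[(iii)] \emph{If \eqref{data} holds, then $H=A_2/A_1$ solves $\dv(|y|^\beta A_1^2\nabla H)=0$ in $\cO\setminus Z$. Moreover, $H$ tends to $1$ at infinity and at each point of $\Omega_e$.}
\end{enumerate}

\paragraph{Proof} If $u_f=0$ in an open set $U\subset\Omega$, the equation reads $k*(au_f)=0$ in $U$. Then (UC) gives $u_f=0$, which is excluded. Part (ii) follows from \eqref{diff} with $U=W$ and from (UC).

For $y\ne0$ the equation in (iii) holds because $A_1^2\nabla H=A_1\nabla A_2-A_2\nabla A_1$. By (ii) we have $A_1V_1=A_2V_2$. Near a point of $\Omega\setminus Z$ both $V_j$ are thus bounded away from zero, $H=V_1/V_2\in H^1_{loc}(\mu)$, and
$$A_1^2\nabla H=V_2^{-1}A_1^2\nabla V_1-V_1^{-1}A_2^2\nabla V_2 .$$
Test the equation of $V_1$ with $\Phi/V_2$ and that of $V_2$ with $\Phi/V_1$. This gives
$$\int A_1^2\nabla H\cdot\nabla\Phi\,d\mu=\int\Phi\,\nabla V_1\cdot\nabla V_2\Big(\frac{A_1^2}{V_2^2}-\frac{A_2^2}{V_1^2}\Big)d\mu=0 .$$
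The limits follow from $|A_1-A_2|\le C|y|^{2s}\operatorname{dist}(X,\Omega)^{-n-2s}$. \qed

\paragraph{\bf A Carleman estimate} Write $X=e^{-t}\theta$. We work on the cylinder $\R\times S^n$ with the product metric and the measure $|z|^\beta dt\,d\theta$, and all functions are even in $z$. Up to the end of the proof of Theorem 3.4, $\dv$ denotes the negative adjoint of $\nabla$ for this measure, and $\|\cdot\|$ the $L^2$ norm. Put $\cL=\dv\nabla=\partial_t^2+\Delta_S$ and $\kappa=n/2-s$.

Given $M,K,\tau\ge1$, let $\epsilon_0=\min\{1/(2M),1/(\pi K)\}$ and
$$\epsilon(t)=\frac{\epsilon_0}{1+t^2},\qquad\lambda=\tau\epsilon,\qquad p=\lambda z,\qquad g(p)=\langle p\rangle .$$
Let $h(0)=0$ and $h'=1+K\int_{-\infty}^t\epsilon$, so that $1\le h'\le2$. Finally set
$$\varphi=\tau h(t)+Mg(p),\qquad w=\tau\epsilon^2\langle p\rangle^{-3/2},\qquad\cL_\varphi=e^\varphi(\cL-\kappa^2)e^{-\varphi}.$$

\paragraph{\bf Lemma 3.3} \emph{There are $M,K,C$, depending only on $n$ and $s$, such that the following holds for all large $\tau$. If $v\in H^1$ and $\cL_\varphi v=\dv F+G$ with $F,G\in L^2$, then}
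$$\big\|w(\tau|v|+|\nabla v|)\big\|\le C\big\|\tau|F|+|G|\big\| .$$

\paragraph{Proof} \emph{Step 1: the weight.} In Steps 1 and 2, constants depend only on $n$ and $s$. The function $b=\epsilon'/\epsilon$ satisfies $|b|\le1$ and has bounded derivatives. We have $|p|\le\lambda\le\tau/(2M)$ and
$$|\nabla p|^2=\lambda^2-(1-b^2)p^2,\qquad|\nabla^2p|\le C\lambda,\qquad\partial_t\varphi\ge\tau/2,\qquad|\nabla\varphi|\le3\tau .$$
Note that $g'=p/\langle p\rangle$ and $g''=\langle p\rangle^{-3}$, and that
$$\nabla^2\varphi=K\lambda\,dt^2+Mg''dp^2+Mg'\nabla^2p .$$
Also $\nabla p\cdot\nabla\varphi=\tau h'bp+Mg'|\nabla p|^2$ differs from $M\lambda^2g'$ by at most $3\tau|p|$, and $p^2g''\le\lambda$. Therefore
\begin{align}
\nabla^2\varphi(\nabla v,\nabla v)&\ge Mg''(\nabla p\cdot\nabla v)^2-CM\lambda|\nabla v|^2,\label{w1}\\
\nabla^2\varphi(\nabla\varphi,\nabla\varphi)&\ge\tfrac12M^3\lambda^4g''g'^2+(K/4-CM)\lambda\tau^2 .\label{w2}
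\end{align}
On functions of $(t,p)$ we have $\cL=\lambda^2\mathcal B+\mathcal Q$, where, with $E=p\partial_p$,
$$\mathcal B=\partial_p^2+\beta p^{-1}\partial_p,\qquad\mathcal Q=(\partial_t+bE)^2-E^2-2\kappa E .$$
The function $g$ is an even symbol of order $1$ in $p$. The operator $\mathcal B$ lowers the order of an even symbol by two, and $\mathcal Q$ does not raise it. Moreover $|\mathcal Q^2g|\le C|p|$, since every term contains a factor $E$. Hence $|\cL^2g(p)|\le C(\lambda^4g''+\lambda^2+\lambda)$, and
\begin{equation}\label{w3}
|\cL^2\varphi|\le CM\lambda^4g''+CM\lambda\tau^2+CK\lambda .
\end{equation}

\emph{Step 2: an $L^2$ estimate.} Let $v$ be smooth with compact support. Split $\cL_\varphi=S+T$, with $S=\cL+|\nabla\varphi|^2-\kappa^2$ and $T=-2\nabla\varphi\cdot\nabla-\cL\varphi$. Integration by parts gives
\begin{equation}\label{comm}
2(Sv,Tv)=\int4\nabla^2\varphi(\nabla v,\nabla v)+4\nabla^2\varphi(\nabla\varphi,\nabla\varphi)v^2-(\cL^2\varphi)v^2 .
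\end{equation}
No terms appear at $z=0$, because all functions are smooth and even and $\beta>-1$.

The right side of \eqref{w2} is too small near $p=0$. To make up for this, consider the field $Y=\lambda^2g'g''\nabla p=-\frac12\lambda^2\nabla\langle p\rangle^{-2}$. Using $1-g'^2\le\langle p\rangle^{-1}\le1$,
$$\dv Y=\lambda^4g''\,\frac{1+\beta-4g'^2}{\langle p\rangle}+O(\lambda^2)\ge\lambda^4g''(1+\beta-6g'^2)-C\lambda^2 .$$
On the other hand,
$$\frac M2\int v^2\dv Y=-M\int g''\lambda^2g'v\,\nabla p\cdot\nabla v\le\int g''\Big((\nabla p\cdot\nabla v)^2+\frac{M^2}4\lambda^4g'^2v^2\Big).$$
For $M\ge12$ it follows that
\begin{equation}\label{unc}
\int g''\Big((\nabla p\cdot\nabla v)^2+\frac{M^2}2\lambda^4g'^2v^2\Big)\ge\frac{(1+\beta)M}2\int\lambda^4g''v^2-CM\int\lambda^2v^2 .
\end{equation}
The gradient term in \eqref{w1} is handled by pairing $Sv$ with $\lambda v$, which gives
$$CM\int\lambda|\nabla v|^2\le\|Sv\|^2+CM^2\int\lambda\tau^2v^2 .$$
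Since $\|\cL_\varphi v\|^2\ge\|Sv\|^2+2(Sv,Tv)$, this and \eqref{w1}--\eqref{unc} yield
$$\|\cL_\varphi v\|^2\ge\int\Big[\big(2(1+\beta)M^2-CM\big)\lambda^4g''+\big(K-CM^2-CK\tau^{-2}\big)\lambda\tau^2\Big]v^2 .$$
Choose $M$, then $K$, then $\tau$ large. As $\lambda^4g''=\tau^2w^2$, we obtain
\begin{equation}\label{L2}
\tau\|wv\|\le\|\cL_\varphi v\| .
\end{equation}
This extends to all $v\in H^1$ with $\cL v\in L^2$. Indeed, we may truncate the expansion of $v$ in eigenfunctions of $\Delta_S$ and approximate its coefficients in $H^2(\R)$.

\emph{Step 3: divergence form data.} The operator $10\tau^2-\cL_\varphi$ is coercive. So there is $v_1\in H^1$ with $(\cL_\varphi-10\tau^2)v_1=\dv F+G$ and $\tau^2\|v_1\|\le C(\tau\|F\|+\|G\|)$. Then $\cL_\varphi(v-v_1)=-10\tau^2v_1$. By \eqref{L2} and $w\le\tau$,
$$\tau\|wv\|\le11\tau^2\|v_1\|\le C(\tau\|F\|+\|G\|).$$
Finally, test the equation of $v$ with $w^2v$. Since $|\nabla w|\le C\tau w$, this gives $\|w\nabla v\|\le C(\tau\|wv\|+\tau\|F\|+\|G\|)$. \qed

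\paragraph{\bf Nodal sets} For $x\in\R^n$, let $\|V\|_{x,r}^2$ be the $\mu$-average of $V^2$ over the ball of $\R^{n+1}$ with center $x$ and radius $r$.

\paragraph{\bf Theorem 3.4} \emph{Let $u=u_f$ and $x_0\in\Omega$, and suppose that $|\gamma(x)-\gamma(x_0)|\le C|x-x_0|^\alpha$ for some $\alpha>0$. If $\|V\|_{x_0,r}=O(r^N)$ as $r\to0$ for every $N$, then $u=0$.}

\paragraph{Proof} We may take $x_0=0$ and $\alpha<\min\{1,2s\}$. Put $A_0=a(0)$. The formula for $P_y$ gives $|A-A_0|\le C|X|^\alpha$. By interior gradient estimates, on the cylinder we have
$$|A-A_0|+|z||\nabla A|\le\eta(t):=Ce^{-\alpha t}.$$
Let $\sigma=e^{-\kappa t}A$. For large $t$ equation \eqref{ext} reads $\dv(\sigma^2\nabla V)=0$. Also $(\cL-\kappa^2)\sigma=0$ for $z\ne0$.

Take an even smooth function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put
$$\tilde\sigma=e^{-\kappa t}\big(A+\chi(p)(A_0-A)\big).$$
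This function is smooth, and it equals $\sigma$ outside the layer $\{|p|\le2\}$. The derivatives of $\chi(p)$ are supported where $1/|z|\le\lambda\le\tau$. Hence
$$|\nabla\tilde\sigma|\le C\tau\tilde\sigma,\qquad|\tilde\sigma-\sigma|+\tau^{-2}|(\cL-\kappa^2)\tilde\sigma|\le C\eta\,\tilde\sigma\,1_{|p|\le2}.$$
Let $U=\tilde\sigma V$ and $F=(\tilde\sigma-\sigma^2/\tilde\sigma)\nabla V$. Taking the divergence of $\nabla U-F=V\nabla\tilde\sigma+\tilde\sigma^{-1}\sigma^2\nabla V$, we find
$$(\cL-\kappa^2)U=\dv F+G,\qquad G=F\cdot\nabla\log\tilde\sigma+V(\cL-\kappa^2)\tilde\sigma .$$
In particular $\tau|F|+|G|\le C\tau\eta\,1_{|p|\le2}(\tau|U|+|\nabla U|)$.

Let $\zeta(t)$ vanish for $t\le t_0$ and equal $1$ for $t\ge t_0+1$, and put $v=\zeta e^\varphi U$. The hypothesis and Caccioppoli's inequality show that $v\in H^1$. It satisfies $\cL_\varphi v=\dv F'+G'$, with
$$\tau|F'|+|G'|\le C\tau\eta\,1_{|p|\le2}(\tau|v|+|\nabla v|)+C_{t_0}\tau^2\,1_{[t_0,t_0+1]}\,e^\varphi(|V|+|\nabla V|).$$
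In the layer we have $\tau\eta\le C\eta\epsilon^{-2}w$, and $\eta\epsilon^{-2}\to0$ as $t\to\infty$. So we can fix $t_0$, independently of $\tau$, so large that the first term is absorbed in Lemma 3.3.

Now $\tau h\le\varphi\le\tau h+M+\tau/2$ and $h'\ge1$. It follows that the $L^2$ norm of $V$ over $\{t_0+2<t<t_0+3\}$ is at most a power of $\tau$ times $e^{-\tau/2}$. Letting $\tau\to\infty$ shows that $V$ vanishes in an open set. By analyticity $\cP(au)=0$, and so $u=0$. \qed
\medskip

We now pass from finite vanishing order to a bound for $Z$ by a blow-up argument of a standard kind; see \cite{STT} for $s$-harmonic functions.

\paragraph{\bf Theorem 3.5} \emph{Let $u=u_f\ne0$, and let $\gamma$ be H\"older continuous near a compact set $K\subset\Omega$. For each $\delta>0$ there is $C$ such that, for all $r<1$, the set $Z\cap K$ can be covered by $Cr^{1-n-\delta}$ balls of radius $r$.}

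\paragraph{Proof} \emph{Step 1.} Let $j\in\mathbb N$ and $D=2^{j+1/2}$. We claim that for all $x$ near $K$ and all $r$ below a threshold depending on $j$,
\begin{equation}\label{trap}
\|V\|_{x,r}\le D\|V\|_{x,r/2}\quad\Longrightarrow\quad\|V\|_{x,r/2}\le D\|V\|_{x,r/4}.
\end{equation}
If not, rescale a sequence of counterexamples with $r\to0$. Since $A$ is continuous near $K$, the interior estimates give a limit $V_*$ which is even and solves \eqref{ext} with $A=1$ in the unit ball. It satisfies
$$\|V_*\|_{0,1/2}=1,\qquad\|V_*\|_{0,1}\le D,\qquad\|V_*\|_{0,1/4}\le D^{-1}.$$
By Section 2, $\|V_*\|^2_{0,r}=\sum_lc_l(2r)^{2l}$ with $c_l\ge0$ and $\sum c_l=1$. Hence $\sum c_l(4^lD^{-2}+4^{-l}D^2)\le2$. But $4^lD^{-2}$ is an odd power of $2$, so each bracket is at least $5/2$. This contradiction proves the claim.

\emph{Step 2.} Let $x_0\in K$. By Theorem 3.4 there is $j$ such that $\|V\|_{x_0,r}<D\|V\|_{x_0,r/2}$ for arbitrarily small $r$. For one such $r$ below the threshold, the inequality persists for all centers near $x_0$, and \eqref{trap} propagates it to all smaller dyadic scales. By compactness there are $D_0,r_0$ such that
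$$\|V\|_{x,2r}\le D_0\|V\|_{x,r}\qquad\text{for }x\in K,\ r\le r_0 .$$

\emph{Step 3.} If $x_i\in K$ and $r_i\to0$, a subsequence of $V(x_i+r_i\,\cdot)/\|V\|_{x_i,r_i}$ therefore converges locally uniformly. The limit is a nonzero even solution with $A=1$, and its growth shows that it is a polynomial $\sum_ly^{2l}q_l(x)$ of degree at most $\log_2D_0$. The equation gives $2l(2l-1+\beta)q_l=-\Delta q_{l-1}$, so $q_0\ne0$.

For $\rho<1$, the zeros in the closed unit ball of a nonzero polynomial of degree at most $d$ can be covered by $C(n,d)\rho^{1-n}$ open balls of radius $\rho$ \cite{Wo}. Arguing by contradiction, we find $C_0$ with the following property. For each $\rho<1/4$, for all sufficiently small $r$ and all $x\in K$, the set $Z\cap K\cap\overline B_r(x)$ is covered by $C_0\rho^{1-n}$ balls of radius $2\rho r$ centered in $K$. Iterating gives the assertion with exponent $\log(C_0\rho^{1-n})/\log(1/2\rho)$. This exponent tends to $n-1$ as $\rho\to0$. \qed
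\medskip

In dimension one, planar topology replaces regularity. A related argument appears in \cite{FL}.

\paragraph{\bf Lemma 3.6} \emph{If $n=1$ and $u_f\ne0$, the zeros of $u_f$ in $\Omega$ are isolated, for every conductivity.}

\paragraph{Proof} By Lemma 3.2(i), each point of $\Omega$ is interior to a compact interval $I\subset\Omega$ at whose endpoints $u_f\ne0$. Let $D$ be the closed upper half-disc with diameter $I$. The function $AV$ is analytic for $y>0$, so $V$ has finitely many zeros on the semicircle. By evenness and the maximum principle, each component of $D\setminus\{V=0\}$ meets the semicircle. There are thus finitely many components. By the strong maximum principle, each zero in $I$ lies in the closure of a positive component and of a negative one.

Suppose that two zeros $\xi_1<\xi_2$ lie in the closure of the same positive component. For each $\delta>0$ they are joined by a path in $D$ on which $V>-\delta$. Every point between them lies on this path, or is enclosed by the path and its mirror image. Hence $u_f\ge0$ on $[\xi_1,\xi_2]$. The same reasoning applies to negative components. By Lemma 3.2(i), two zeros cannot share both components, so $I$ contains finitely many zeros. \qed

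\paragraph{\bf The inverse problem} Let $H$ be as in Lemma 3.2. For $\delta>0$ let $\psi$ be either $(H-1-\delta)_+$ or $(1-\delta-H)_+$. To prove $\gamma_1=\gamma_2$ it is enough to show that $\psi=0$ in all cases. Since $\psi$ vanishes near infinity, it is enough to show that $\nabla\psi=0$ for $y\ne0$.

\paragraph{Proof of Theorem 1.1} We may assume $\alpha<2s$. Then $A_1,A_2,H\in C^\alpha(\R^{n+1})$ and $H=1$ on $\R^n\setminus\Omega$, so $\psi$ has compact support in $\cO$. Let $K\subset\Omega$ be a compact neighborhood of $\R^n\cap\supp\psi$.

Let $0\le\chi_r\le1$ vanish within distance $4r$ of $Z\cap K$, equal $1$ beyond distance $8r$, and satisfy $|\nabla\chi_r|\le C/r$. Testing the equation of $H$ with $\chi_r\psi$ gives
$$\int\chi_r|\nabla\psi|^2d\mu\le\frac Cr\int_{\supp\psi\,\cap\,\supp\nabla\chi_r}|\nabla H|\,d\mu .$$
Fix $0<\delta'<\alpha+1-2s$. By Theorem 3.5, for small $r$ the last set is covered by $Cr^{1-n-\delta'}$ balls $B$ of radius $r$ with $2B\subset\cO\setminus Z$ and $\mu(2B)\le Cr^{n+2-2s}$. On each of them, Caccioppoli's inequality gives $\int_B|\nabla H|\,d\mu\le Cr^{\alpha-1}\mu(2B)$. The right side is therefore $O(r^{\alpha+1-2s-\delta'})$, which tends to $0$. \qed

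\paragraph{Proof of Theorem 1.2} For (a) we move the last step of \cite{UZ} inside $\Omega$. Let $a_1=a_2$ in an open set $U\subset\Omega$. By Lemma 3.2(i) we can shrink $U$ so that $u_1\neq0$ in it. Lemma 3.2(ii) and \eqref{diff} then give $k*(a_1-a_2)=0$ in $U$, and (UC) gives $a_1=a_2$.

In cases (b) and (c), consider the compact set $E=\partial\Omega\cup\Sigma\cup Z$, with $\Sigma=\emptyset$ in (c). In case (b) it has Hausdorff dimension at most $n-1<n-2s$, by Theorem 3.5. In case (c) it is countable, by Lemma 3.6.

The usual cutoff at scale $r$ around a point of $\R^n$ has $\mu$-energy $Cr^{n-2s}$. When $n=2s$, logarithmic cutoffs have arbitrarily small energy. Covering $E$, we obtain Lipschitz functions $0\le\chi_i\le1$ which vanish near $E$, tend to $1$ for $y\ne0$, and satisfy $\int|\nabla\chi_i|^2d\mu\to0$. By Lemma 3.2(iii), $\chi_i^2\psi$ has compact support in $\cO\setminus Z$. Using it as a test function,
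$$\int\chi_i^2|\nabla\psi|^2d\mu\le C\int|\nabla\chi_i|^2d\mu\longrightarrow0 .\eqno\qed$$

\paragraph{Remark} Some condition such as $f|_W=0$ is needed, even for smooth conductivities. Let $\gamma_1\ge\gamma_2$ be different and equal to $1$ outside $\Omega$, and let $W\Subset W_1\Subset\Omega_e$. Then $G=k*(a_1-a_2)$ is smooth and positive in $\Omega_e$. The map $Tf=k*(a_1u_1-a_2u_2)$ extends to a bounded operator from $L^2(W_1)$ to $C^j(\overline{W_1})$ for every $j$, because $u_i-f$ solves a Dirichlet problem with source $\mathcal C_{n,s}a_i\,k*f$.

Take $\chi\in C_c^\infty(W_1)$ equal to $1$ on $W$. The operator $1-\chi G^{-1}T$ is Fredholm on $L^2(W_1)$, so its range contains a nonzero element of $C_c^\infty(W_1\setminus\overline W)$. A preimage $f$ of this element belongs to $C_c^\infty(W_1)\setminus\{0\}$ and satisfies $fG=Tf$ in $W$. By \eqref{diff}, the two measurements agree in $W$.

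\section{The limit case $\alpha=2s-1$}

Both counterexamples hide a source on the nodal set.

\paragraph{\bf Lemma 4.1} \emph{Let $f\in C_c^\infty(\Omega_e)$, let $u_1$ be the solution for $\gamma_1$, and let $K\subset Z$ be compact. Suppose that $v\in\tilde H^s(\Omega)$ is bounded, that $v\ge-1/2$, and that $B_{\gamma_1}[v,\phi]=0$ for all $\phi\in\tilde H^s(\Omega\setminus K)$. Then $\gamma_1$ and $\gamma_2=(1+v)^2\gamma_1$ satisfy \eqref{data} with $W=\Omega_e\setminus\supp f$.}

\paragraph{Proof} Put $u_2=u_1/(1+v)$, so that $u_2-u_1\in\tilde H^s(\Omega)$. Expanding the integrands shows that, for $\phi\in C_c^\infty(\R^n)$,
$$B_{\gamma_2}[u_2,\phi]=B_{\gamma_1}[u_1,(1+v)\phi]-B_{\gamma_1}[v,u_1\phi].$$
Let $\phi\in C_c^\infty(\Omega)$. The function $u_1\phi$ is continuous and vanishes on $K$, so by truncation it belongs to $\tilde H^s(\Omega\setminus K)$. Both terms on the right vanish, and $u_2$ is the solution for $\gamma_2$. If instead $\phi\in C_c^\infty(W)$, then $v\phi=u_1\phi=0$, and the right side equals $B_{\gamma_1}[u_1,\phi]$. \qed

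\paragraph{Proof of Theorem 1.3(a)} Let $\gamma_1=1$, and let $f_1,f_2\in C_c^\infty(W_1)$ be linearly independent. Their solutions are smooth in $\Omega$. By Lemma 3.2(i), there is a ball on which $u_{f_2}\ne0$ and $u_{f_1}/u_{f_2}$ is not constant. Let $c$ be the value of this quotient at a noncritical point, and put $f=f_1-cf_2$. Then $Z$ contains a compact piece $K$ of a smooth hypersurface, which is a point if $n=1$.

As $s>1/2$, the surface measure $\nu$ of $K$ belongs to $H^{-s}$. Let $v_0\in\tilde H^s(\Omega)$ solve $(-\Delta)^sv_0=\nu$ in $\Omega$. Let $v_1$ be the convolution of $\nu$ with the fundamental solution $c_{n,s}'|x|^{2s-n}$. It is smooth off $K$. Since $\nu(B_r(x))\le Cr^{n-1}$, splitting the integral at distance $2|x-x'|$ gives $|v_1(x)-v_1(x')|\le C|x-x'|^{2s-1}$.

Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $K$. Then $v_0-\chi v_1\in\tilde H^s(\Omega)$ has bounded fractional Laplacian in $\Omega$. In a smooth domain such a function belongs to $C^s(\R^n)$ \cite[Proposition 1.1]{RS}. Thus $v_0\in C^{2s-1}(\R^n)$ and $v_0\neq0$. Apply Lemma 4.1 to a small nonzero multiple of $v_0$. \qed

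\section{A model: the self-similar resistor network}

This section proves Theorem 1.3(b), by producing a nodal set of dimension greater than $n-2s$. Two small concentrations of $a$ act as a resistor, and when $n+2s\ge3$ a row of them acts as a wire. We connect the two terminals of a cell by a potentiometer, and attach many smaller cells to its taps. For local equations, networks of thin conductors are used in \cite{CES}. The overlapping ranges of the subcells play the role of the covering property of blenders \cite{BD}.

After a translation and a dilation, $\overline B_3\subset\Omega$. We take $a=\varepsilon+\omega$, with $\omega\ge0$ bounded and supported in $B_1$, and $\gamma_1=(a/\varepsilon)^2$. Let $\cE(u,\phi)$ be the double integral in the definition of $B_\gamma$, formed with this $a$. The equation keeps its form when $a$ and $u$ are composed with a translation or a dilation.

\paragraph{\bf Lemma 5.1} \emph{Let $a=\varepsilon+\omega$ with $\omega\ge0$ bounded. Let $u$ be a bounded solution in $B_3$, with $u\le S$ there, $S\ge0$. Put $T=B_3\cap\{u\le0\}$, and suppose that $|T|>0$ and that $\omega=0$ in $B_3\setminus(B_1\cup T)$. Then}
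$$\sup_{B_1}u\le C\Big(\int_Ta\Big)^{-1}\Big(\varepsilon S+\int_{|x|>3}|u|\,k\,a\Big).$$

\paragraph{Proof} Take a smooth $0\le\phi\le1$, equal to $0$ on $B_1$ and to $1$ outside $B_2$. For $\delta>0$ let $\psi=\delta+S\phi$, $v=(u-\psi)_+1_{B_3}$ and $\tilde u=u-v$. Then $v$ is supported in $\overline B_2$, and $\tilde u=\psi\ge\delta$ where $v>0$. In $B_3$ we have $\tilde u\le\psi$, with $\tilde u\le\delta$ where $\omega>0$ and $\tilde u\le0$ on $T$. So, uniformly for $x\in\{v>0\}$ and small $r$,
$$\int_{|x-x'|>r}(\tilde u(x)-\tilde u(x'))k(x-x')a(x')\,dx'\ge c\delta\int_Ta-C\varepsilon S-C\int_{|x'|>3}|u|\,k\,a .$$
The term $C\varepsilon S$ is the bound for $\varepsilon(-\Delta)^s\psi$. If the right side is positive and $v\ne0$, then $\cE(\tilde u,v)>0$. This contradicts $0=\cE(u,v)\ge\cE(\tilde u,v)$. \qed
\medskip

There is also a global version. Let $f\in C_c^\infty(\Omega_e)$ and $t\ge0$, and suppose that $u_f\le t$ on a set $T\subset\Omega$ with $\int_Ta\ge1$. The same proof, with $\psi=t+\delta$ and $v=(u_f-f-\psi)_+$, gives
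\begin{equation}\label{glob}
\sup_\Omega u_f\le t+C_\Omega\,\varepsilon\sup_\Omega k*|f| .
\end{equation}

\paragraph{\bf The network} Fix $G=3600$ and $m=100G+2$. The small parameters
$$\rho,\quad\nu,\quad\eta,\quad1/J,\quad b,\quad\varepsilon$$
are chosen in this order. We write $o(1)$ for a quantity which can be made arbitrarily small by such a choice, uniformly over all cells and solutions. Constants $C$ do not depend on these parameters. Constants $C'$ may depend on $\rho$ and $\nu$, but not on the others.

A \emph{bead} of mass $\vartheta$ at $x$ is the function $\vartheta|B_b|^{-1}1_{B_b(x)}$. The \emph{conductance} between two families of beads is the integral of $k(x-x')\omega(x)\omega(x')$ over their product. The \emph{current} between them is the same integral with the additional factor $u(x')-u(x)$. Let $e=e_1/2$ and $R=\{te_1:|t|\ge1/2\}$. The basic pattern has three parts.

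\emph{Subcells.} Let $N=\lceil2\rho^{2s-n}\rceil$, so that $2\le N\rho^{n-2s}\le3$. Choose $(m-3)N$ points $z_l\in B_{1/9}$ at mutual distances at least $h=cN^{-1/n}$. Note that $\rho/h=o(1)$. Put $S_l(x)=z_l+\rho x$, and assign $N$ of the indices $l$ to each \emph{type} $j\in\{1,\dots,m-3\}$. Place beads of mass $\rho^n$ at the points $S_l(\pm e)$.

\emph{Resistors.} Fix distinct points $x_1,\dots,x_{m-2}\in\partial B_{1/4}$. The $j$-th resistor consists of two beads of mass $\nu$, at $x_j$ and at $x_j+(\nu^2/G)^{1/(n+2s)}e_1$. Place also two \emph{end beads} of mass $\nu$ at $\pm(e-\nu^{1/(n+2s)}e_1)$.

\emph{Wires.} Choose disjoint connected finite unions of segments $E_1,\dots,E_{m-1}\subset B_{3/4}\setminus R$ with these properties:
\begin{itemize}
\item the two centers of the $j$-th resistor lie on $E_j$ and $E_{j+1}$;
\item the centers of the left and right end beads lie on $E_1$ and $E_{m-1}$;
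\item if $l$ has type $j$, the wires meet $S_l(\overline B_3)$ exactly in $S_l(R\cap\overline B_3)$, and the left segment belongs to $E_j$ and the right one to $E_{j+2}$.
\end{itemize}
For $n\ge3$ this is possible by general position. For $n=2$, the multigraph with edges $\{j,j+1\}$ and $\{j,j+2\}$ is planar: put the vertices on a line, and draw the longer edges above it for even $j$ and below it for odd $j$. An isotopy then moves small discs on the edges to the prescribed positions.

Subdivide the wires so that segments meet only at endpoints, and all the centers chosen so far are endpoints. Divide each segment into $J$ equal parts. Place a \emph{wire bead} of mass $\eta/J$ at each division point or endpoint which is still free.

Let $\omega_0$ be the sum of all these beads, and put
$$\omega=\omega_T+\sum_S\omega_0\circ S^{-1}.$$
Here $S$ runs over all finite compositions of the maps $S_l$, including the identity, and $\omega_T$ consists of two beads of mass $1$ and radius $b/\rho$ at $\pm e$.

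Each $S$ defines a \emph{cell}, which we study in its own coordinates, replacing $a,u$ by $a\circ S,u\circ S$. In these coordinates the part of $\omega$ in $B_3$ consists of:
\begin{itemize}
\item two \emph{terminals} of mass $1$ at $\pm e$, which we also call $E_0$ and $E_m$;
\item wire beads of the previous generation along $R$, of total mass at most $C'\eta$;
\item the \emph{interior}, which is the same in all cells.
\end{itemize}
The mass $\mathcal M$ of the interior satisfies $\mathcal M\le2m\nu+C'\eta+mN\rho^n(2+\mathcal M)$, and it is finite since $mN\rho^n\le3m\rho^{2s}$. So $\mathcal M=o(1)$.

The interior beads are centered on the compact set $\mathcal I\subset B_{3/4}\setminus R$ defined by $\mathcal I=\bigcup_jE_j\cup\bigcup_lS_l(\mathcal I)$, with $1\le j\le m-1$. This set is the disjoint union of the compact \emph{clusters}
$$\mathcal K_j=E_j\cup\bigcup_{l\text{ of type }j}S_l(\mathcal I),\qquad1\le j\le m-1,$$
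which do not depend on $\eta,J,b,\varepsilon$. For small $b$ all beads of all generations are disjoint. Hence $\omega$ is bounded, and $\gamma_1$ is a conductivity.

\paragraph{\bf Potentials in a cell} Let $u$ be a bounded solution in $\Omega$. In the coordinates of a cell, put
$$\mathcal T=\int_{|x|>1}k\,a,\qquad\Theta=\sup_{B_1}|u|+\int_{|x|>1}|u|\,k\,a .$$
The quantity $\mathcal T$ of the $l$-th subcell is
$$\rho^{2s}\int_{|x-z_l|>\rho}k(x-z_l)a(x)\,dx\le C\varepsilon+C(\rho/h)^{n+2s}+C'\eta+C\rho^{2s}(1+\mathcal T).$$
The four terms account for the background, the other subcells, the wire beads, and everything else. By induction $\mathcal T=o(1)$ in every cell. The same computation gives
\begin{equation}\label{tail}
\int_{|x|>1}|u\circ S_l|\,k\,(a\circ S_l)=o(\Theta).
\end{equation}
Let $v_0$ and $v_m$ be the means of $u$ on the two terminals.

\paragraph{\bf Lemma 5.2} \emph{In each cell there are numbers $v_1,\dots,v_{m-1}$ and $I$ such that, with $d_j=v_{j+1}-v_j$, the following hold up to errors $o(\Theta)$:}
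\begin{enumerate}
\item[(i)] \emph{$u=v_j$ on the beads of $E_j$, for $0\le j\le m$;}
\item[(ii)] \emph{if $l$ has type $j$, then $u$ lies between $v_j$ and $v_{j+2}$ on $S_l(B_1)$;}
\item[(iii)] \emph{$d_0=d_{m-1}=I$, and $|Gd_j-I|\le|I|/99$ for $1\le j\le m-2$.}
\end{enumerate}

\paragraph{Proof} (i) Consider one bead of some $E_j$, and rescale it to $B_1$. Apply Lemma 5.1 to $\pm(u-c)$, where $c$ is a median of $u$ on the bead. The last bracket in that lemma is $O(\Theta)$, while $\int_Ta\to\infty$ as $b\to0$. So the oscillation of $u$ on the bead is $o(\Theta)$.

For $1\le j\le m-1$, choose $\phi_j\in C_c^\infty(B_{3/4})$ with values in $[0,1]$, equal to $1$ near $\mathcal K_j$ and to $0$ near $R$ and the other clusters. It can be chosen independently of $\eta,J,b,\varepsilon$. Testing the equation with $u\phi_j^2$ gives
$$\cE(u\phi_j,u\phi_j)=\iint u(x)u(x')(\phi_j(x)-\phi_j(x'))^2k(x-x')a(x)a(x')\le C'\Theta^2 .$$
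Let $u_0,\dots,u_J$ be the means of $u$ on the beads along one segment of $E_j$. Since $n+2s\ge3$, we have $k(x)\ge c|x|^{-3}$ for $|x|\le3$. Jensen's inequality therefore gives
$$J\sum_{q\ge1}q^{-3}\sum_i(u_{i+q}-u_i)^2\le Q^2:=C'\Theta^2/\eta^2 .$$
The term $q=1$ shows that $|u_i-u_{i'}|\le Q(|i-i'|/J)^{1/2}$. Since $\sum_{q\le\sqrt J}1/q\ge\frac12\log J$, there are $q\le\sqrt J$ and a residue class modulo $q$ over which
$$\frac Jq\sum_i(u_{i+q}-u_i)^2\le\frac{2Q^2}{\log J}.$$
By the Cauchy--Schwarz inequality, the oscillation of all the $u_i$ is at most $Q\big((2/\log J)^{1/2}+2J^{-1/4}\big)=o(\Theta)$. As $E_j$ is connected, (i) follows.

(ii) Apply Lemma 5.1 in the subcell to $u-\max\{v_j,v_{j+2}\}-o(\Theta)$. By (i), the set $T$ contains the two terminals and the wire beads along $R$. By \eqref{tail} and the bound for $\mathcal T$, the right side is $o(\Theta)$. The lower bound is proved in the same way.

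(iii) Consider the identity $\cE(u,\phi_j)=0$. The pairs with a point outside $B_1$ contribute $O((\mathcal M+\varepsilon)\Theta)$. The remaining terms containing a factor $\varepsilon$ contribute at most $C'\varepsilon\Theta$, because $\phi_j$ is smooth and is constant near every bead. We obtain Kirchhoff's law: the total current between $\mathcal K_j$ and the other beads in $B_1$ is $o(\Theta)$.

The conductances between different clusters, and between a cluster and the beads on $R$, are as follows.
\begin{itemize}
\item Each resistor has conductance $G+o(1)$. Each end bead has conductance $1+o(1)$ with the adjacent terminal.
\item In the coordinates of a subcell, the right terminal has conductance $2+o(1)$ with the left terminal and the interior together. The subcells of type $j$ thus link $\mathcal K_j$ to $\mathcal K_{j+2}$ with total conductance at most $3N\rho^{n-2s}\le9$.
\item All the rest adds up to $o(1)$. Wire beads contribute $C'\eta$. Pairs of different subcells contribute $CN\rho^{2n}h^{-n-2s}\le C(\rho/h)^{n+2s}$. The remaining pairs are at distance at least $1/C$ and contribute $C\mathcal M$.
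\end{itemize}
Let $L_j$ be the current in the second item, and put $L_j=0$ unless $1\le j\le m-3$. By (i) and (ii),
$$|L_j|\le9|d_j+d_{j+1}|+o(\Theta).$$
Put $G_0=G_{m-1}=1$, and $G_j=G$ otherwise. Kirchhoff's law says that $G_jd_j+L_{j-1}+L_j$ does not depend on $j\in\{0,\dots,m-1\}$, up to $o(\Theta)$. Let $I=d_0$ be its value at $j=0$. Then $d_{m-1}=I+o(\Theta)$. With $d^*=\max_{1\le j\le m-2}|d_j|$, we also get
$$|Gd_j-I|\le36d^*+o(\Theta)=Gd^*/100+o(\Theta),\qquad1\le j\le m-2 .$$
Thus $Gd^*\le\frac{100}{99}|I|+o(\Theta)$, and (iii) follows. \qed
\medskip

Put $\sigma=v_m-v_0$. Summing (iii) gives
\begin{equation}\label{sigma}
|\sigma-102I|\le\tfrac{100}{99}|I|+o(\Theta).
\end{equation}

\paragraph{Proof of Theorem 1.3(b)} \emph{Step 1: the exterior value.} The functions $k(e-\cdot)$ and $k(-e-\cdot)$ are linearly independent on $W_1$. So there are $f_1,f_2\in C_c^\infty(W_1)$ for which the two vectors $(k*f_i(e),k*f_i(-e))$ are independent. Choose a unit vector $(c_1,c_2)$ such that the solution $u$ with exterior value
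$$f=(c_1f_1+c_2f_2)/\varepsilon$$
satisfies $v_m=-v_0\ge0$ in the top cell. Put $g=\varepsilon k*f$. Then $\max|g(\pm e)|\ge1/C$, and $\varepsilon k*|f|\le C$ in $\Omega$.

By \eqref{glob} and Lemma 5.2(i), $\sup_\Omega|u|\le\sigma/2+o(\Theta)+C$. Also $\Theta\le C\sup_\Omega|u|+C$. Hence
$$\sup_\Omega|u|+\Theta\le C(\sigma+1).$$
Test the equation with a bump function equal to $1$ near one terminal, and vanishing near $\mathcal I$ and the other terminal. As in the proof of Lemma 5.2(iii), now keeping the contribution of $f$, we get
$$\pm g(\pm e)=\sigma+I+o(\sigma+1).$$
With \eqref{sigma} this shows that $\sigma\ge1/C$. So in the top cell $\Theta\le K_0\sigma$, where $K_0\ge2$ does not depend on the small parameters.

\emph{Step 2: good cells.} Call a cell \emph{good} if
$$\sigma>0,\qquad v_0\le-\sigma/5,\qquad v_m\ge\sigma/5,\qquad\Theta\le K_0\sigma .$$
The top cell is good. In a good cell the errors in Lemma 5.2 are $o(\sigma)$. By \eqref{sigma}, $100I\le\sigma\le104I$. The sequence $v_j$ is increasing, with $v_2<0<v_{m-2}$, and for $1\le j\le m-2$ the increments $d_j$ lie within two percent of $I/G$.

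Choose $j$ so that $|v_{j+1}|$ is minimal. Then $1\le j\le m-3$, and
$$v_j\le-d_j/2,\qquad v_{j+2}\ge d_{j+1}/2 .$$
Consider any subcell of type $j$, and mark its quantities with a prime. Its terminal values are $v_j+o(\sigma)$ and $v_{j+2}+o(\sigma)$. Hence $\sigma/m\le\sigma'\le\sigma/2$, $v_0'\le-\sigma'/5$ and $v_m'\ge\sigma'/5$. By Lemma 5.2(ii) and \eqref{tail},
$$\Theta'\le\sigma'+o(\sigma)\le2\sigma'.$$
We now fix the small parameters so that these inequalities hold. Then every good cell has $N$ good subcells.

\emph{Step 3: the nodal set.} Starting from the top cell, select these $N$ subcells at every stage. Let $K$ be the intersection over $i$ of the unions of the balls $S(\overline B_1)$, where $S$ runs over the selected cells of generation $i$. On these balls $|u|\le C2^{-i}$, so $K\subset Z$.

The natural probability measure $\pi$ on $K$ satisfies $\pi(B_r(x))\le Cr^d$, where
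$$d=\frac{\log N}{\log(1/\rho)}>n-2s>0 .$$
It therefore has finite Riesz energy, and $\pi\in H^{-s}$.

Minimize $B_{\gamma_1}[v,v]$ over the closure of the convex set of those $v\in\tilde H^s(\Omega)$ which are at least $1$ near $K$. The minimizer satisfies $0\le v\le1$ by truncation, and it is nonzero because $\langle\pi,v\rangle\ge1$. Variations supported in $\Omega\setminus K$ are admissible, so $B_{\gamma_1}[v,\phi]=0$ for all $\phi\in\tilde H^s(\Omega\setminus K)$. By Lemma 4.1, the conductivities $\gamma_1$ and $\gamma_2=(1+v)^2\gamma_1$ have the required properties. \qed

\end{document}
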